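\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{Closable Hankel forms and Stieltjes inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2019 C.~Berg and R.~Szwarc showed that the Hankel form of a Hamburger
moment sequence is closable when the moment problem is indeterminate or has
finite index of determinacy. We give a short proof which starts from the
definitions and uses the Stieltjes inversion formula, but no orthogonal
polynomials, spaces of entire functions or N-extremal measures. The method
also gives their theorem on moments with $\sqrt[2n]{q_{2n}}=o(n)$, and it
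leads to a converse: the only other closable forms come from measures
concentrated on $(-1,1)$.
\end{abstract}

\section{Introduction}

In \cite{BS} Berg and Szwarc study the Hankel form
$\sum_{n,m}q_{n+m}g_n\overline{g_m}$ on finitely supported sequences
$g\in\ell^2$, where
$$
q_n=\int x^n\,dM(x),\quad n=0,1,\ldots,
$$
and $M$ is a positive measure on $\R$ with finite moments of all orders.

We identify $g$ with the polynomial $p(x)=\sum g_nx^n$, and write $\|p\|_2$
for the norm of $g$ in $\ell^2$ and $\|p\|_M$ for the norm of $p$ in $L^2(M)$.
The form equals $\|p\|_M^2$, so its closability is that of the operator
$A:g\mapsto p$ from $\ell^2$ to $L^2(M)$. It means that if $\|p_n\|_2\to0$ and
$p_n\to f$ in $L^2(M)$, then $f=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:disc}
\|p_n\|_2\to0\quad\Longrightarrow\quad p_n(z)\to0\quad\text{for }|z|<1.
\end{equation}
In particular $A$ is closable under the condition
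\begin{equation}\label{eq:Y}
M(\R\setminus(-1,1))=0,
\end{equation}
found by Yafaev \cite{Y}, who began the study of the problem.

The measure $M$ is \emph{indeterminate} if another positive measure has the
same moments, and \emph{determinate} otherwise. The \emph{index of
determinacy} of a determinate $M$, due to Berg and Dur\'an \cite{BD}, is the
supremum of the integers $k\ge0$ for which $|x-z|^{2k}M$ is determinate. Any
$z\notin\supp(M)$ may be used in this definition. We take $z=i/2$, so that
$$
\ind(M)=\sup\{k\ge0: M_k\text{ is determinate}\},\qquad M_k:=|x-i/2|^{2k}M.
$$

Our purpose is to give simpler proofs of the three main results of
\cite{BS}, which are Theorems 1.3--1.5 of the arXiv version.

\begin{thm}\label{thm:indet}
The operator $A$ is closable for every indeterminate $M$.
\end{thm}

\begin{thm}\label{thm:det}
The operator $A$ is closable for every determinate $M$ with
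$\ind(M)<\infty$. Such measures exist, and their supports are unbounded.
\end{thm}

\begin{thm}\label{thm:growth}
Let $\sqrt[2n]{q_{2n}}=o(n)$. Then $M$ is determinate, and closability of $A$
implies \eqref{eq:Y}.
\end{thm}

In \cite{BS} the first theorem is deduced in a few lines from a structure
theorem: for indeterminate $M$, the closure of the polynomials in $L^2(M)$ is
a reproducing kernel Hilbert space of entire functions. The work lies in that
theorem, which rests on the locally uniform convergence of $\sum|P_n(z)|^2$
for the orthonormal polynomials $P_n$, see \cite{Ak}. The second theorem is
obtained by completing $M$ to an N-extremal measure with the help of
\cite[Theorem~3.9]{BD}. The third relies on Carleman's criterion and on
Yafaev's argument, which uses the Phragm\'en--Lindel\"of principle and the
Paley--Wiener theorem.

None of these results is used in Section~2. For Theorem~\ref{thm:indet} we
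work directly with the difference of two measures having the same moments.
Theorem~\ref{thm:det} then follows by division by $x-i/2$. In Section~3 we
show that \eqref{eq:Y} and the first two theorems account for all closable
forms. We have not seen this converse in the literature.

Two elementary facts make up the background. The first concerns the Cauchy
transform
$$
C_\nu(z)=\int\frac{d\nu(x)}{x-z},\quad z\in\C\setminus\R,
$$
of a finite complex measure $\nu$ on $\R$. It is holomorphic, and the
Stieltjes inversion formula states that
\begin{equation}\label{eq:inv}
\int\varphi\,d\nu=\lim_{y\downarrow0}\frac1{2\pi i}
\int\varphi(x)\bigl(C_\nu(x+iy)-C_\nu(x-iy)\bigr)\,dx
\end{equation}
for continuous $\varphi$ of compact support. (This is the approximate
identity property of the Poisson kernel.) Hence $\nu=0$ if $C_\nu$ vanishes in
both half-planes. For real $\nu$ one half-plane suffices, since
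$C_\nu(\bar z)=\overline{C_\nu(z)}$.

Secondly, factor a polynomial $p$, and let $\tilde p$ be the result of
replacing each zero $\alpha+i\beta$ by $\alpha-i|\beta|$. For $a\in\R$ and
$-y\le t\le y$,
\begin{equation}\label{eq:flip}
|\tilde p(a)|=|p(a)|,\qquad |p(a+it)|\le|\tilde p(a+iy)|.
\end{equation}
Both relations hold factor by factor, the second because
$|t-\beta|\le y+|\beta|$.

Reflection of zeros is a classical device, as is the identity \eqref{eq:id}
below. Both are familiar from the work of M.~Riesz, Akhiezer, Mergelyan and
de~Branges on moments and weighted approximation, see
\cite[Chapters V and VI]{K}. Only the way they are applied here is claimed as
new.

\section{Proofs}

{\it Proof of Theorem~\ref{thm:indet}}

Let $N\ne M$ be a positive measure with the same moments, and put $\nu=M-N$.
For every polynomial $p$, the measure $\nu$ annihilates the polynomial
$(p(x)-p(z))/(x-z)$, so
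\begin{equation}\label{eq:id}
p(z)C_\nu(z)=\int\frac{p(x)}{x-z}\,d\nu(x),\quad z\in\C\setminus\R.
\end{equation}
Let $a\in\R$. As $\nu$ is real and non-zero, the identity theorem gives a
$y>0$ with $C_\nu(a+iy)\ne0$. Put $K_a=|yC_\nu(a+iy)|^{-1}$. From
\eqref{eq:flip}, and \eqref{eq:id} applied to $\tilde p$, we get
\begin{equation}\label{eq:est}
|p(a)|\le|\tilde p(a+iy)|\le K_a\int|p|\,d|\nu|\le2K_a\sqrt{q_0}\,\|p\|_M,
\end{equation}
where the last step uses $|\nu|\le M+N$ and $\|p\|_N=\|p\|_M$.

Now let $\|p_n\|_2\to0$ and $p_n\to f$ in $L^2(M)$. By the last step of
\eqref{eq:est}, $(p_n)$ has a limit $h$ in $L^1(|\nu|)$. By \eqref{eq:disc}
and \eqref{eq:id}, $C_{h\nu}$ vanishes at the non-real points of the unit
disc, hence in both half-planes. Thus $h\nu=0$, that is,
$\int|p_n|\,d|\nu|\to0$. Then \eqref{eq:est} gives $p_n(a)\to0$ for every real
$a$, so $f=0$. $\quad\square$

\medskip
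{\it Proof of Theorem~\ref{thm:det}}

Some $M_k$ is indeterminate, so by Theorem~\ref{thm:indet} it suffices to show
that closability passes from $M_{k+1}$ to $M_k$ for each $k$. Let
$\|p_n\|_2\to0$, let $(p_n)$ converge in $L^2(M_k)$, and write
$$
p_n(x)=p_n(i/2)+(x-i/2)r_n(x).
$$
The constants $p_n(i/2)$ tend to $0$ by \eqref{eq:disc}, and every polynomial
$r$ satisfies
$$
\|(x-i/2)r\|_2\ge\tfrac12\|r\|_2,\qquad \|(x-i/2)r\|_{M_k}=\|r\|_{M_{k+1}}.
$$
Hence $\|r_n\|_2\to0$ and $(r_n)$ converges in $L^2(M_{k+1})$. Closability for
$M_{k+1}$ gives $\|r_n\|_{M_{k+1}}\to0$, and therefore $\|p_n\|_{M_k}\to0$.
This proves the first assertion.

The support of $M$ is unbounded, since otherwise all $M_k$ would have compact
support and be determinate. The existence of measures of finite index is well
known \cite{BD}. For completeness we verify an example, of the classical kind
carried by a geometric progression, cf.\ \cite{B}. Euler's expansion
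$$
E(t):=\prod_{m=0}^\infty(1-2^{-m}t)=\sum_{j=0}^\infty(-1)^jc_jt^j,\qquad
c_j=\frac{2^{-j(j-1)/2}}{\prod_{m=1}^j(1-2^{-m})},
$$
follows from $E(t)=(1-t)E(t/2)$. Since $E(2^n)=0$ for $n\ge0$, the measures
$\mu=\sum c_{2j}\delta_{4^j}$ and $\sum c_{2j+1}\delta_{2\cdot4^j}$ have the
same moments. Put $M=|x-i/2|^{-2}\mu$. Then $M_1=\mu$ is indeterminate, and
$M(\{4^j\})=O(2^{-2j^2-3j})$. The polynomial
$p_n(x)=\prod_{m=0}^{n-1}(1-4^{-m}x)$ vanishes at $4^j$ for $j<n$, and
$|p_n(4^j)|\le2^{j^2+j}$ for $j\ge n$. So $\|p_n\|_M^2=O(2^{-n})$, while
$p_n(0)=1$. This is incompatible with \eqref{eq:est}, so $M$ is determinate.
All $M_k$ with $k\ge1$ are indeterminate along with $M_1$, and $\ind(M)=0$.
$\quad\square$

\medskip
For the third theorem we need a variant of \eqref{eq:id}. The use of $A^*$ and
the treatment of the points $\pm1$ come from \cite{Y}. Analytic continuation
of a Cauchy transform is used for a similar purpose, for Helson forms, in
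\cite{MLZ}.

\begin{lem}\label{lem:F}
Suppose that $A$ is closable and that \eqref{eq:Y} fails. Then there is a
holomorphic function $F\not\equiv0$ on the half-plane $\im z>2$ such that
\begin{equation}\label{eq:F}
|p(z)F(z)|\le\|p\|_M+\|p\|_2,\quad p\in\C[x],\ \im z>2.
\end{equation}
\end{lem}

\begin{proof}
The space $\dom(A^*)$ consists of the $u\in L^2(M)$ for which
$p\mapsto\int p\bar u\,dM$ is bounded with respect to $\|p\|_2$. It is stable
under conjugation, and it is dense because $A$ is closable. So it contains a
real $u$ such that $\nu=uM$ is not concentrated on $(-1,1)$. After scaling,
$\|u\|_M\le1$ and $|\int p\,d\nu|\le\|p\|_2$ for all $p$. In particular the
moments $\nu_n$ of $\nu$ are square summable. Then $\nu$ is not concentrated
on $[-1,1]$ either, for in that case
$\nu_n=\nu(\{1\})+(-1)^n\nu(\{-1\})+o(1)$ would force $\nu(\{\pm1\})=0$.

For non-real $z$ with $|z|>1$ put
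$$
F(z)=C_\nu(z)+\sum_{j=0}^\infty\nu_jz^{-j-1}.
$$
If $F$ vanished for $\im z>2$, it would vanish identically, by the identity
theorem and symmetry. Then $C_\nu$ would extend holomorphically to $|z|>1$,
and \eqref{eq:inv} would give $\nu=0$ outside $[-1,1]$. Hence $F\not\equiv0$
on $\im z>2$. Finally,
$$
p(z)F(z)=\int\frac{p(x)}{x-z}\,d\nu(x)
+\sum_{j=0}^\infty z^{-j-1}\int x^jp(x)\,d\nu(x),
$$
as one sees for $p=x^n$ by integrating
$(x^n-z^n)/(x-z)=\sum_{j<n}x^jz^{n-1-j}$. For $\im z>2$ the first term has
modulus at most $\|p\|_M$. The second has modulus at most $\|p\|_2$, because
$\|x^jp\|_2=\|p\|_2$.
\end{proof}

{\it Proof of Theorem~\ref{thm:growth}}

Let $t>0$, and let $p_n$ be the Taylor polynomials of $e^{-itx}$ at $0$. Then
$\|p_n\|_2\le e^t$. The hypothesis and $n!\ge(n/e)^n$ give
$\sum t^n\sqrt{q_{2n}}/n!<\infty$, so $p_n\to e^{-itx}$ in $L^2(M)$ and
$\|p_n\|_M\to\sqrt{q_0}$. Any $F$ satisfying \eqref{eq:F} therefore obeys
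$$
e^{2t}|F(z)|\le|e^{-itz}F(z)|\le\sqrt{q_0}+e^t,\quad \im z>2,
$$
and letting $t\to\infty$ gives $F\equiv0$. By Lemma~\ref{lem:F}, closability
implies \eqref{eq:Y}.

If two different positive measures had the moments $q_n$, both would satisfy
\eqref{eq:Y}, by Theorem~\ref{thm:indet} and what we have just shown. By the
Weierstrass approximation theorem they would then be equal. So $M$ is
determinate. $\quad\square$

\section{Additional results}

Combining Lemma~\ref{lem:F} with the reflection of zeros, we can determine all
closable forms. Here, for the first time, we quote a theorem from the theory
of the moment problem: a measure of infinite support is indeterminate if its
orthonormal polynomials satisfy $\sum|P_n(i)|^2<\infty$, see
\cite[Chapter~2]{Ak} or \cite{S}.

\begin{thm}\label{thm:all}
The operator $A$ is closable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $M(\R\setminus(-1,1))=0$;
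\item[(b)] $M$ is indeterminate;
\item[(c)] $M$ is determinate and $\ind(M)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
We have seen that each condition is sufficient. Suppose that $A$ is closable
and that (a) fails. We show that $M_k$ is indeterminate for all large $k$,
which gives (b) or (c).

The function $F$ of Lemma~\ref{lem:F} has at most countably many zeros. We can
thus fix $y\ge4$ and $\varepsilon>0$ such that $|F|\ge\varepsilon$ on the
segment $I=[-1,1]+iy$. Let $k$ be any integer so large that
$\varepsilon3^k-2^k\ge1$.

Given a polynomial $p$, put $m=\max_I|\tilde p|$. By \eqref{eq:flip}, applied
to $p$ and to $\tilde p$, both $|p|$ and $|\tilde p|$ are at most $m$ on the
closed unit disc. The polynomial $r=(x-i/2)^k\tilde p$ therefore satisfies
$$
\max_I|r|\ge3^km,\qquad \|r\|_M=\|p\|_{M_k},\qquad
\|r\|_2\le\max_{|z|=1}|r(z)|\le2^km.
$$
Inserting $r$ in \eqref{eq:F} gives $\varepsilon3^km\le\|p\|_{M_k}+2^km$, and
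so
$$
|p(i)|\le m\le\|p\|_{M_k},\quad p\in\C[x].
$$
The support of $M_k$ is infinite, since otherwise the product of the factors
$x-\lambda$, $\lambda\in\supp(M_k)$, would violate this inequality. Let $P_j$
be the orthonormal polynomials of $M_k$. Taking
$p=\sum_{j\le n}\overline{P_j(i)}P_j$ we get $\sum_{j\le n}|P_j(i)|^2\le1$ for
all $n$. Hence $M_k$ is indeterminate.
\end{proof}

Berg and Szwarc asked whether the hypothesis of Theorem~\ref{thm:growth} is
optimal, and in the correction to \cite{Y} Yafaev weakened it to a
quasi-analyticity condition of Carleman type. Theorem~\ref{thm:all} gives the
exact hypothesis: the implication from closability to \eqref{eq:Y} is valid
for $M$ if and only if $M$ is determinate with $\ind(M)=\infty$.

The closest relative of this result known to us is Yuditskii's theorem
\cite{Yu} that a measure of infinite index stays determinate when a compactly
supported measure on $\R$ is added to it. In \eqref{eq:F} the part of the
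added measure is played by normalized arc length on the unit circle, whose
$L^2$-norm on polynomials is $\|p\|_2$.

As a last illustration we recover Yafaev's corrected theorem.

\begin{ex}
If \eqref{eq:Y} fails and $\sum_{n\ge1}q_{2n}^{-1/(2n)}=\infty$, then $A$ is
not closable.
\end{ex}

We may assume $q_0=1$. The terms of the series are then non-increasing by
H\"older's inequality, so also $\sum q_{4n}^{-1/(4n)}=\infty$. The
Cauchy--Schwarz inequality gives
$\int x^{2n}\,dM_k\le\sqrt{M_{2k}(\R)\,q_{4n}}$, so the moments of each $M_k$
satisfy the same divergence condition as those of $M$. By Carleman's criterion
\cite{Ak} this condition implies determinacy. Thus every $M_k$ is determinate,
and none of (a), (b), (c) holds.

\end{document}
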